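\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Hset}{\mathbb{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tight approximability of highly connected\\ multi-dominating sets in unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node set $S$ of a graph is a $k$-connected $m$-dominating set ($(k,m)$-CDS) if it induces a $k$-connected subgraph and every node outside $S$ has at least $m$ neighbors in $S$. In unit disk graphs, such sets model fault-tolerant backbones of wireless networks. The known approximation algorithms for general $k$ assume that $k\le m$. We remove this assumption from the minimum cardinality problem and determine its approximability, up to an absolute constant, for all $k$ and $m$. With $d=\max\{k-m,0\}$, we give an $O(1+d^2/k)$-approximation algorithm and a matching NP-hardness result. Thus a factor independent of $k$ is achievable exactly when $m\ge k-O(\sqrt k)$. For arbitrary nonnegative node weights, we give an $O(k^2)$-approximation algorithm for $m=k-1$.
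\end{abstract}

\section{Introduction}
\label{sec.intro}

A wireless ad hoc network can save energy by letting only a small set of nodes, called a virtual backbone, relay messages. The backbone should remain connected when some of its nodes fail, and every other node should be able to reach it directly. Following Dai and Wu~\cite{DW06}, these requirements are expressed by two positive integers $k$ and $m$. A node set $S$ of a graph $G=(V,E)$ is \emph{$m$-dominating} if each node of $V\setminus S$ has at least $m$ neighbors in $S$. It is a \emph{$(k,m)$-CDS} if it also induces a $k$-connected subgraph. The \emph{unweighted $(k,m)$-CDS problem} asks for a smallest $(k,m)$-CDS of a unit disk graph. The \emph{weighted} problem asks for a lightest one with respect to nonnegative node weights.

For $k\le m$, Fukunaga~\cite{Fuk18} gave an $O(k5^k)$-approximation algorithm for the unweighted problem and an $O(k^2\log k)$-approximation algorithm for the weighted problem. The best published factors that we know for this whole range are due to Nutov~\cite{Nut22}. They are $O(\sqrt k\log^2k)$ and $O(k^{2/3}\log^2k)$, respectively.

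These algorithms compute an $m$-dominating set and then add nodes to make it $k$-connected. Their analyses need $k\le m$, which guarantees that every superset of a feasible solution is feasible. If $m<k$, then a chosen node may need further neighbors, those neighbors may need others, and so on. Yet $m<k$ is a natural requirement, since disconnecting the backbone is more serious than cutting off one client. This leads to the question of how well the problem can be approximated for arbitrary $k$ and $m$.

\subsection{Our results}

We answer this question for the unweighted problem, up to an absolute constant. Let $d=\max\{k-m,0\}$. Throughout the paper, the constants hidden in asymptotic notation are independent of $k$ and $m$.

Our first result is an $O(1+d^2/k)$-approximation algorithm, where $k$ and $m$ are part of the input (Theorem~\ref{thm.unweighted}). The factor is an absolute constant whenever $m\ge k-O(\sqrt k)$, which includes the entire range treated in~\cite{Fuk18,Nut22}. It is $O(k)$ in all cases.

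Our second result shows that this factor is optimal. For every fixed pair $(k,m)$, no polynomial-time algorithm achieves a factor less than $\gamma d^2/k$ unless $\mathrm P=\mathrm{NP}$, where $\gamma>0$ is an absolute constant (Theorem~\ref{thm.hard} and Corollary~\ref{cor.tight}). For example, the best possible factor for the unweighted $(k,1)$-CDS problem is $\Theta(k)$. If the weights lie in $[1,W]$ and $d\ge\max\{32,\sqrt k\}$, the same arguments show that the best possible factor is $\Theta(Wd^2/k)$.

The quantity $d^2/k$ has the same origin in both results. Every solution contains $\Omega(k)$ nodes per occupied unit square on average. On the other hand, a unit square may contain $\Theta(d)$ optional nodes, each of which needs $\Theta(d)$ neighbors of its own if it is chosen. Our algorithm never pays more than a constant times these $d^2$ nodes per square in addition, and our reduction shows that it is NP-hard to avoid paying for them.

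Our third result concerns arbitrary weights. We give an $O(k^2)$-approximation algorithm for the weighted $(k,k-1)$-CDS problem (Theorem~\ref{thm.weighted}). Hence the guarantee of~\cite{Fuk18} extends from $m\ge k$ to $m\ge k-1$. In particular, a minimum weight $2$-connected dominating set can be approximated within a constant. We do not claim that the factor $O(k^2)$ is tight, and we do not improve the weighted factor for $m\ge k$.

\subsection{Organization}

Section~\ref{sec.related} reviews earlier work, and Section~\ref{sec.prelim} collects notation and basic tools. Section~\ref{sec.unweighted} gives the algorithm for the unweighted problem, and Section~\ref{sec.hard} proves the matching hardness. Section~\ref{sec.weighted} treats the weighted problem. Section~\ref{sec.conclusion} lists remaining questions.

\section{Related works}
\label{sec.related}

The unweighted $(1,1)$-CDS problem is NP-hard in unit disk graphs~\cite{CCJ90} and has a polynomial-time approximation scheme~\cite{CHLWD03}. For its weighted version, the first constant factor is due to Amb\"uhl et al.~\cite{AEMN06}, and a recent preprint gives an approximation scheme~\cite{PTAS26}.

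For general $k\le m$, constant factors for fixed $k$ were obtained independently by Fukunaga~\cite{Fuk18} and by Shi et al.~\cite{SZMD17}. Nutov improved the weighted factor to $O(k\log k)$~\cite{Nut18} and then to the sublinear factors quoted above~\cite{Nut22}. His bounds become $O(\log^2k)$ when $m/k$ exceeds a constant larger than one.

Much less is known for $m<k$. Wang, Thai, and Du~\cite{WTD09} gave a constant factor for the unweighted $(2,1)$-CDS problem. Several early claims for general $k$ were found to be flawed; see the account in~\cite{Fuk18}. We know of no published guarantee for the weighted problem with $m<k$.

We use several ideas from earlier work. Disk multicover was applied to the $(k,m)$-CDS problem in~\cite{Fuk18}. Separators with a small side were identified in~\cite{Nut22} as the main obstacle to better factors; we handle them differently. The matching argument in Lemma~\ref{lem.connect} is a crown reduction, as used in kernelization~\cite{CFJ04}. Section~\ref{sec.weighted} calls the algorithms of~\cite{Fuk18,Nut22} as subroutines.

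\section{Preliminaries}
\label{sec.prelim}

The input is a unit disk graph $G=(V,E)$ on $n$ nodes, given together with the positions of the nodes in the plane. Two nodes are adjacent if their distance is at most one. Distances are always Euclidean. For $X,T\subseteq V$, let $\Gamma(X)$ be the set of nodes outside $X$ that have a neighbor in $X$, and let $\Gamma_T(X)=\Gamma(X)\cap T$. We write $\Gamma[v]=\Gamma(v)\cup\{v\}$ and $w(X)=\sum_{v\in X}w(v)$.

A \emph{separation} of $U\subseteq V$ is a partition $(X,Z,Y)$ of $U$ such that $X$ and $Y$ are nonempty and no edge joins them. Its \emph{order} is $|Z|$. The set $U$ is \emph{$k$-connected} if $|U|\ge k+1$ and $U$ has no separation of order less than $k$. This is the usual convention, also used in~\cite{Nut22}; in~\cite{Fuk18}, smaller cliques count as $k$-connected too. A subset $T$ of $U$ is \emph{$k$-connected in $U$} if no separation $(X,Z,Y)$ of $U$ of order less than $k$ has nodes of $T$ in both $X$ and $Y$. Adding a node with $k$ neighbors to a $k$-connected set keeps it $k$-connected. Hence every superset of a $(k,k)$-CDS is $k$-connected.

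Partition the plane into half-open grid squares of side $1/2$. A \emph{cell} is the set of nodes in one square, provided that this set is nonempty. Each cell is a clique and is joined by edges to at most $24$ other cells. For any constant $r$, each node is within distance $r$ of $O(1)$ cells.

When $m<k$, a feasible instance need not be $k$-connected. We therefore use the following standard decomposition (see Matula~\cite{Mat78}).

\begin{lemma}\label{lem.blocks}
One can compute in polynomial time a list of at most $n$ $k$-connected sets such that every $k$-connected set is contained in a member of the list.
\end{lemma}
\begin{proof}
Start with $U=V$. Discard $U$ if $|U|\le k$, and output $U$ if it is $k$-connected. Otherwise, find a separation $(X,Z,Y)$ of order less than $k$ and recurse on $X\cup Z$ and $Y\cup Z$. Every $k$-connected subset of $U$ lies in one of these two smaller sets. The values of $|\cdot|-k+1$ on the two sets sum to at most $|U|-k+1$. By induction, a set $U$ with $|U|>k$ produces at most $|U|-k+1$ sets of more than $k$ nodes at which the recursion ends. The recursion depth is at most $n$.
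\end{proof}

An instance is feasible if and only if some member of this list is $m$-dominating. We assume feasibility, and denote an optimal solution by $S^*$ and its value by $\opt$.

Given an integer demand $b(v)$ for each $v\in V$, a \emph{multicover} is a set $T$ with $|\Gamma[v]\cap T|\ge b(v)$ for all $v\in V$. The next lemma is the unit disk case of a theorem of Bansal and Pruhs.

\begin{lemma}[\cite{BP16}]\label{lem.multicover}
Given nonnegative node weights, demands, and a multicover $U\subseteq V$, one can compute a multicover contained in $U$ whose weight is $O(1)$ times the minimum weight of such a multicover.
\end{lemma}

Their algorithm rounds a linear program randomly. It can be repeated until the weight is within a constant of the LP value, which takes expected polynomial time. The running times of our algorithms are meant in this sense. We introduce no other randomization.

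\section{Algorithm for the unweighted problem}
\label{sec.unweighted}

The algorithm guesses a $k$-connected set $H\supseteq S^*$ and works inside it. It first computes a multicover with demand $k$ at every node of $H$. This asks for more than $m$-domination, and it is the only step that loses more than a constant factor. The following lemma then makes the multicover $k$-connected in one round. Let $h$ denote the number of cells of $G$.

\begin{lemma}\label{lem.connect}
Let $H$ be $k$-connected, and let $T\subseteq H$ satisfy $|\Gamma[v]\cap T|\ge k$ for all $v\in H$. One can compute in polynomial time a $k$-connected set $S$ with $T\subseteq S\subseteq H$ and $|S|=O(|T|+kh)$.
\end{lemma}

\begin{algorithm}
\caption{Algorithm for the unweighted $(k,m)$-CDS problem}
\label{alg.unweighted}
\begin{algorithmic}
\REQUIRE a unit disk graph $G=(V,E)$ and positive integers $k,m$
\ENSURE a $(k,m)$-CDS of $G$
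\FOR{each $m$-dominating set $H$ in the list of Lemma~\ref{lem.blocks}}
\STATE $T\longleftarrow$ a multicover in $H$ from Lemma~\ref{lem.multicover}, for demand $k$ on $H$ and demand $m$ on $V\setminus H$
\STATE for each cell $A$, add to $T$ a set of $\min\{m,|A\cap H|\}$ nodes of $A\cap H$
\STATE $S_H\longleftarrow$ the set given by Lemma~\ref{lem.connect} for $H$ and $T$
\ENDFOR
\STATE output a smallest of the sets $S_H$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.unweighted}
For all positive integers $k$ and $m$, Algorithm~\ref{alg.unweighted} is an $O(1+d^2/k)$-approximation algorithm for the unweighted $(k,m)$-CDS problem, where $d=\max\{k-m,0\}$.
\end{theorem}

We first prove Lemma~\ref{lem.connect} and then bound the size of the multicover.

\begin{proof}[Proof of Lemma~\ref{lem.connect}]
We delete all nodes outside $H$, so that cells are subsets of $H$. Starting from $T$, we build a set $S_0$ as follows.
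\begin{itemize}
\item For each cell $A$, include $\min\{k+1,|A|\}$ nodes of $A$.
\item For each pair of distinct cells $A,B$, grow a matching $M_{AB}$ between $A$ and $B$ greedily until it is maximal or has $k$ edges. Include its end nodes.
\end{itemize}
Then $k+1\le|S_0|=O(|T|+kh)$. Next, for each cell $B$, let $G_B$ be the bipartite graph formed by the edges between $S_0\setminus B$ and $B\setminus S_0$, and let $M_B$ be a maximum matching of $G_B$. Let $S_1$ consist of the nodes of $B\setminus S_0$ matched by $M_B$, over all cells $B$. Each node of $S_0$ is matched in at most $24$ of these matchings, so $|S_1|\le24|S_0|$. We output $S=S_0\cup S_1$.

Let $C_B$ be the set of nodes of $B\setminus S_0$ that are reachable in $G_B$ from $B\setminus S$ by $M_B$-alternating paths. In particular, $B\setminus S\subseteq C_B$. Let $D_B\subseteq S_0$ be the set of neighbors of $C_B$ in $G_B$. Since $M_B$ has no augmenting path, it matches every node of $D_B$ to a node of $C_B$.

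Suppose that $S$ has a separation $(X,Z,Y)$ with $|Z|<k$. Call a cell an \emph{$X$-cell} if it meets $X$, and a \emph{$Y$-cell} if it meets $Y$. No cell is both, because cells are cliques. A cell that is neither has fewer than $k$ nodes in $S$, and so it is contained in $S_0\cap Z$.

Let $X'$ be the set of nodes $a\in X$ that belong to $D_B$ for some $Y$-cell $B$. For each $a\in X'$, fix such a cell $B$ and let $\mu(a)\in C_B\cap S_1$ be the partner of $a$ in $M_B$. The node $\mu(a)$ is not in $X$ because it lies in a $Y$-cell, and it is not in $Y$ because it is adjacent to $a$. Hence $\mu(a)\in Z$. Define $Y'$ and $\mu$ on $Y'$ symmetrically. Then $\mu$ is an injection from $X'\cup Y'$ into $Z\cap S_1$. Let
\[
Z'=\bigl(Z\setminus\mu(X'\cup Y')\bigr)\cup X'\cup Y'.
\]
We have $|Z'|=|Z|<k$ and $Z\cap S_0\subseteq Z'$. Thus every node of $H\setminus Z'$ lies in an $X$-cell or a $Y$-cell.

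We claim that no edge $ab$ with $a,b\notin Z'$ has $a$ in an $X$-cell $A$ and $b$ in a $Y$-cell $B$. Every edge of $M_{AB}$ has an end in $Z$, so $M_{AB}$ has fewer than $k$ edges and is maximal. Hence $a$ or $b$ is in $S_0$, and by symmetry we assume $a\in S_0$. Since $a\notin Z'$, we get $a\in X\setminus X'$. The node $b$ is then in neither $X$ nor $Y$. Therefore $b\in B\setminus S$ or $b\in Z\setminus Z'$, and in both cases $b\in C_B$. This gives $a\in D_B$ and so $a\in X'$, a contradiction.

Since $H$ is $k$-connected, the claim implies that $Z'$ contains all $X$-cells or all $Y$-cells. By symmetry, assume the former. Then $X=X'$, and so $|Z\cap S_1|\ge|X|$. For any $a\in X$, we have $\Gamma[a]\cap T\subseteq X\cup Z$, and so $|Z\cap T|\ge k-|X|$. Since $T$ and $S_1$ are disjoint, $|Z|\ge k$. This contradiction shows that $S$ is $k$-connected.
\end{proof}

\begin{lemma}\label{lem.lower}
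We have $kh=O(\opt)$ and $\sum_A\min\{m,|A|\}=O(\opt)$, where $A$ ranges over the cells.
\end{lemma}
\begin{proof}
Every cell $A$ is within distance one of a node of $S^*$, and that node has $k$ neighbors in $S^*$. Hence at least $k$ nodes of $S^*$ are within distance two of $A$. Moreover, either $A\subseteq S^*$ or some node of $A$ has $m$ neighbors in $S^*$. Hence at least $\min\{m,|A|\}$ nodes of $S^*$ are within distance one of $A$. Summing over the cells counts each node of $S^*$ only $O(1)$ times.
\end{proof}

\begin{lemma}\label{lem.pad}
Let $H\supseteq S^*$ be $k$-connected. For demand $k$ on $H$ and demand $m$ on $V\setminus H$, there is a multicover contained in $H$ with at most $\opt+d^2h$ nodes.
\end{lemma}
\begin{proof}
The set $S^*$ satisfies the demands on $S^*$ and on $V\setminus H$. At each node of $H\setminus S^*$, it falls short by at most $d$. Consider a cell $A$ and let $D=(A\cap H)\setminus S^*$. If $|D|\ge d$, then adding any $d$ nodes of the clique $D$ satisfies all demands on $D$. Otherwise, we treat the nodes of $D$ one at a time. Each of them has at least $k$ neighbors in $H$, so its demand can be satisfied by adding at most $d$ nodes of $H$. In both cases, at most $d^2$ nodes are added for $A$.
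\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.unweighted}]
In each iteration, $H$ itself is a multicover, so Lemma~\ref{lem.multicover} applies. The set $S_H$ is $k$-connected by Lemma~\ref{lem.connect}. A node of $V\setminus H$ has $m$ neighbors in the multicover, and a node of $H\setminus S_H$ has $m$ neighbors in $S_H$ within its own cell. Hence $S_H$ is feasible.

Some set $H$ in the list contains $S^*$, and this set is $m$-dominating. For it, Lemmas~\ref{lem.multicover}--\ref{lem.pad} give
\[
|S_H|=O\Bigl(\opt+d^2h+\sum_A\min\{m,|A|\}+kh\Bigr)=O(1+d^2/k)\cdot\opt. \qedhere
\]
\end{proof}

\section{Matching hardness of approximation}
\label{sec.hard}

\begin{theorem}\label{thm.hard}
There is an absolute constant $\gamma>0$ such that the following holds for all fixed positive integers $k,m,W$ with $d=k-m\ge32$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves a factor less than $\gamma Wd^2/k$ for the $(k,m)$-CDS problem in unit disk graphs with weights in $\{1,W\}$. The same holds for randomized algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
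\end{theorem}

The case $W=1$ is the unweighted problem. If $d<32$ or $d\le\sqrt k$, then the factor in Theorem~\ref{thm.unweighted} is already an absolute constant. Also, running Algorithm~\ref{alg.unweighted} on an instance with weights in $[1,W]$ loses a further factor of at most $W$. We obtain the following.

\begin{corollary}\label{cor.tight}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every pair $(k,m)$, the best factor achievable in randomized polynomial time for the unweighted $(k,m)$-CDS problem is $\Theta(1+d^2/k)$. For weights in $[1,W]$ and $d\ge\max\{32,\sqrt k\}$, it is $\Theta(Wd^2/k)$.
\end{corollary}

We reduce from vertex cover in hypergraphs, using a result of Dinur, Guruswami, Khot, and Regev. They prove it with vertex weights and note that the weights can be removed by duplicating vertices.

\begin{lemma}[\cite{DGKR05}]\label{lem.dgkr}
For every integer $r\ge3$ and every $\epsilon>0$, it is NP-hard to distinguish whether an $r$-uniform hypergraph on $N$ vertices has a vertex cover of size at most $(\frac1{r-1}+\epsilon)N$, or all of its vertex covers have size at least $(1-\epsilon)N$.
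\end{lemma}

\subsection{Construction}

Consider a hypergraph with vertices $1,\dots,N$ and hyperedges $e_1,\dots,e_M$. We draw a column for each vertex and a row for each hyperedge. A feasible solution will have to enter every row and follow it until it meets the column of a vertex of that hyperedge. It will then have to follow that column to an expensive tail.

Let $t=\lfloor d/8\rfloor\ge4$ and $\Hset=\mathbb Z+\frac12$. In this section, two nodes are adjacent if their distance is at most $1.05$; scaling gives a unit disk graph. We allow several nodes at one point. If distinct points are required, one can enlarge the radius slightly without changing the graph and then perturb the nodes.

\paragraph{Sites.}
\emph{Row $j$} consists of the points $(x,20j)$ with $x\in\Hset$ and $10<x<20N+10$, ordered from left to right. \emph{Column $i$} consists of the points $(20i,y)$ with $y\in\Hset$ and $10<y<21M+10$, ordered from bottom to top, with one modification: for each $j=1,\dots,M$, the two points with $y=20j\pm\frac12$ are replaced by the three points with $y=20j-1,\,20j,\,20j+1$.

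At each of these points we place a set of nodes, called a \emph{site}. The last $M$ sites of a column form its \emph{tail} and have $t$ nodes each. The first site of a row has one node. The nine sites around each crossing $(20i,20j)$ are given in Table~\ref{tab.crossing}. All other sites have four nodes.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
site & position & number of nodes & position of its pad\\
\hline
$R_1$ & $(-1.5,0)$ & $3$ & $(-1.1,0.3)$\\
$R_2$ & $(-0.5,0)$ & $1$ & $(-1.1,0.3)$\\
$R_3$ & $(0.5,0)$ & $2$ & $(0.9,0.3)$\\
$R_4$ & $(1.5,0)$ & $4$ & $(0.9,0.3)$\\
$C_1$ & $(0,-1.5)$ & $4$ & $(-0.5,-1.5)$\\
$C_2$ & $(0,-1)$ & $1$ & $(-0.5,-1.5)$\\
$C_3$ & $(0,0)$ & $2$ if $i\in e_j$, and $1$ otherwise & $(0.9,0.3)$\\
$C_4$ & $(0,1)$ & $4$ & $(-0.5,1.5)$\\
$C_5$ & $(0,1.5)$ & $4$ & $(-0.5,1.5)$\\
\hline
\end{tabular}
\caption{The crossing of column $i$ and row $j$. Positions are relative to $(20i,20j)$.}
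\label{tab.crossing}
\end{table}

\paragraph{Private nodes.}
We move the $t$ nodes of a tail site at $(x,y)$ to distinct points $(x,y+\eta)$ with $|\eta|\le0.01$. For the node at $(x,y+\eta)$, we place $t$ \emph{private nodes} at $(x+1.05,y+\eta)$. They are adjacent to this node and to no other node of a site. Each column has $Mt^2$ private nodes. Private nodes have weight $W$, and all other nodes have weight one.

\paragraph{Pads.}
Each site has a set of additional neighbors, called its \emph{pad}. The pads at a crossing are placed as in Table~\ref{tab.crossing}, where sites with the same pad position share one pad. Every other column site at $(x,y)$ has its own pad at $(x-\frac12,y)$. Every other row site at $(x,y)$ has its own pad, divided as evenly as possible between the two points $(x,y\pm\frac12)$. A pad has $k-5$ nodes, with the following exceptions.
\begin{itemize}
\item The pads of the first and second sites of a row have $m-1$ and $k-4$ nodes, respectively.
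\item The pad of the first site of a column has $k$ nodes.
\item The pad of a tail site has $k-(2t-1)-s$ nodes, where $s\le2t$ is the total size of the sites immediately before and after it.
\end{itemize}
Since $k-4t\ge(k+m)/2$ and $d\ge32$, every pad has at least $\max\{m,k/2\}$ nodes, except for the pads of the first sites of rows.

\paragraph{Hubs.}
A \emph{hub} is a set of $k$ nodes at one point. We place a hub at each point of $\Hset^2$ in the box $[0,20N+20]\times[0,21M+20]$ whose distance from every site exceeds $1.05$. We also place hubs at the two points $(\pm1.2,1.2)$ relative to each crossing. Every pad node and every private node is adjacent to all nodes of some hub.

\medskip
Ignore the private nodes and the offsets $\eta$ for a moment. Then the distance from a site to any other site, pad, or hub is at most $1$ or at least $1.1$, so the offsets do not affect these adjacencies. The coordinates show that a node of a site is adjacent exactly to the following nodes:
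\begin{itemize}
\item the other nodes of its site, its pad, and its private nodes if it has any;
\item the sites immediately before and after it in its row or column;
\item the sites $R_2$ and $R_3$ if it is in $C_3$, and the site $C_3$ if it is in $R_2$ or $R_3$.
\end{itemize}
In particular, every tail node has degree exactly $k$. The number of nodes that are not private is $O(kNM)$.

\subsection{Analysis}

\begin{lemma}\label{lem.sound}
Let $S$ be a $(k,m)$-CDS. Then the columns whose private nodes all belong to $S$ form a vertex cover of the hypergraph.
\end{lemma}
\begin{proof}
The set $S$ dominates the corners of the box, so it has a node far from every site. Hence, if $S$ meets a site $P$, then $S\cap P$ has at least $k$ neighbors in $S\setminus P$.

Consider row $j$. The node in its first site has degree $m+3<k$, so it is not in $S$. Its pad has only $m-1$ nodes, so $S$ meets the second site. The pad of the second site has only $k-4$ nodes, so $S$ meets the third site.

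Suppose that $S$ misses $C_3$ at every crossing of row $j$ with a column $i\in e_j$. Then each site of the row from the third onward has at most four neighbors in $S$ outside its pad and its successor. Indeed, this number is at most $3+1$ for $R_2$, at most $1+1$ for $R_3$, and at most the size of the predecessor for the other sites. The pads of these sites have $k-5$ nodes. Hence $S$ can meet such a site only if the site has a successor and $S$ meets it. This is impossible at the end of the row. Therefore $S$ meets $C_3$ at the crossing with some column $i\in e_j$.

Now follow column $i$ upward from this site. Each site before the tail has at most four neighbors outside its pad and its successor. For $C_3$, these are the four nodes of $C_2\cup R_2\cup R_3$. Hence $S$ meets all these sites and then the first site of the tail. A tail node has degree $k$, so if it is in $S$, then so are all its neighbors. Thus $S$ contains the whole tail and all private nodes of column $i$.
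\end{proof}

\begin{lemma}\label{lem.hubs}
The subgraph induced by the hubs and pads remains connected after fewer than $k$ nodes are deleted.
\end{lemma}
\begin{proof}
Every hub keeps at least one node. Each pad node is adjacent to a whole hub, and the hubs at $(\pm1.2,1.2)$ are adjacent to those at $(\pm1.5,1.5)$. So it suffices to connect the hubs on $\Hset^2$.

The rows and columns divide these hubs into regions: one outer region, and one rectangle between each two consecutive rows and two consecutive columns. The hubs in a region are connected through steps of length one. The lower side of a rectangle contains $16$ row sites with their own pads. The two halves of such a pad are adjacent to each other and link a hub in the rectangle to a hub in the region below. Destroying all these links takes at least $16\lfloor(k-5)/2\rfloor\ge k$ deletions. Hence every rectangle remains connected to the outer region.
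\end{proof}

\begin{lemma}\label{lem.complete}
For every vertex cover $I$ of the hypergraph, there is a $(k,m)$-CDS that contains private nodes only from the columns in $I$.
\end{lemma}
\begin{proof}
Let $S$ contain all hubs and pads, and all sites and private nodes of the columns in $I$. For each $j$, choose $i\in I\cap e_j$, and add the part of row $j$ from its second site up to the site $R_2$ at its crossing with column $i$.

The first node of a row has $m+3$ neighbors in $S$. Every other node outside $S$ is adjacent to a hub or to a pad with at least $m$ nodes. Hence $S$ is $m$-dominating.

Let $Z\subseteq S$ with $|Z|<k$. By Lemma~\ref{lem.hubs}, the hub, pad, and private nodes of $S\setminus Z$ lie in one component of the subgraph induced by $S\setminus Z$. Suppose that there is another component $X$. Then $X$ consists of site nodes and $\Gamma_S(X)\subseteq Z$. In particular, $Z$ contains the pad of every site met by $X$. These pads have at least $k/2$ nodes each, so all sites met by $X$ share one pad. We show that $|\Gamma_S(X)|\ge k$ in every case, which is a contradiction.

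If $X$ lies in a tail site, then a node of $X$ has $k-(|X|-1)$ neighbors in $S\setminus X$, and each other node of $X$ contributes its $t$ private nodes. If $X$ lies in the first site of a column, then its pad has $k$ nodes. If $X$ lies in the second site of a row, then its pad and the third site have $k$ nodes together. In all other cases, the pad has $k-5$ nodes, and we need five more neighbors.

Suppose that $X$ meets a column. It meets either one site of the column, or $C_1$ and $C_2$, or $C_4$ and $C_5$. The column sites immediately before and after those met by $X$ lie in $\Gamma_S(X)$. One of them has at least four nodes and the other has at least one.

Suppose finally that $X$ lies in a row. It meets either one site, or $R_1$ and $R_2$, or $R_3$ and $R_4$. We again use the sites immediately before and after. At the crossing where the chosen part of the row ends, we use $C_3$ in place of $R_3$; it lies in $S$ and also has two nodes. The sizes along the row near a crossing are $4,4,3,1,2,4,4$, where the $3$ is $R_1$. For a single site, any two entries that are two steps apart sum to at least five. For the two pairs, the sums are $4+2$ and $1+4$.
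\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hard}]
Apply Lemma~\ref{lem.dgkr} with $r=2kW+1$ and $\epsilon=1/(2kW)$. The construction takes polynomial time, and the resulting instance is feasible by Lemma~\ref{lem.complete}. If there is a vertex cover of size at most $N/(kW)$, then the same lemma and $t\le k$ give
\[
\opt\le O(kNM)+\frac{N}{kW}\cdot Mt^2W=O(kNM).
\]
If every vertex cover has size at least $N/2$, then Lemma~\ref{lem.sound} gives $\opt\ge NMt^2W/2$. The ratio between these two bounds is $\Omega(Wt^2/k)=\Omega(Wd^2/k)$.
\end{proof}

\section{Algorithm for the weighted problem}
\label{sec.weighted}

In this section, $w$ is an arbitrary nonnegative weight function, $k\ge2$, and $m=k-1$.

\begin{theorem}\label{thm.weighted}
The weighted $(k,k-1)$-CDS problem in unit disk graphs admits an $O(k^2)$-approximation algorithm.
\end{theorem}

We use two known algorithms.

\begin{lemma}[{\cite[Theorem~1]{Nut22}}]\label{lem.nutov}
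The weighted $(k-1,k-1)$-CDS problem in unit disk graphs admits an $O(k^{2/3}\log^2k)$-approximation algorithm.
\end{lemma}

\begin{lemma}[{\cite[Section~5.2]{Fuk18}}]\label{lem.fukunaga}
Let $T$ be a $(k-1)$-connected set in a node-weighted unit disk graph. There is an $O(k^2)$-approximation algorithm for finding a lightest $S\subseteq V\setminus T$ such that $T$ is $k$-connected in $T\cup S$.
\end{lemma}

In~\cite{Fuk18}, the set $T$ is also $k$-dominating. That assumption is used there only to conclude that $T\cup S$ is itself $k$-connected. In our setting, a node of $S$ may have only $k-1$ neighbors in $T$, and the conclusion can fail. We therefore include the cost of repairing this defect in the weight of each node. Section~\ref{ssec.anchor} bounds the resulting increase. Section~\ref{ssec.base} finds an initial dominating set that has a light $k$-connected superset, and Section~\ref{ssec.combine} combines the steps.

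\subsection{Anchored sets}
\label{ssec.anchor}

A \emph{base} is a $(k-1)$-dominating set with at least $k+1$ nodes. For a base $T$, a set $X\subseteq V\setminus T$ is \emph{$T$-anchored} if it induces a connected subgraph and $|\Gamma_T(X)|\ge k$. A nonempty connected set outside $T$ fails to be $T$-anchored exactly when all its nodes have the same $k-1$ neighbors in $T$ and no others.

For $v\notin T$, let $w_T(v)$ be the minimum weight of a $T$-anchored set containing $v$, or $\infty$ if there is none. If $|\Gamma_T(v)|\ge k$, then $w_T(v)=w(v)$. Otherwise, the minimum is attained by a lightest path outside $T$ from $v$ to a node $u$ with $\Gamma_T(u)\ne\Gamma_T(v)$. Hence $w_T$ can be computed in polynomial time. We set $w_T(v)=0$ for $v\in T$.

\begin{lemma}\label{lem.anchored}
Let $T\subseteq U$ be a base that is $k$-connected in $U$. If every node of $U\setminus T$ lies in a $T$-anchored subset of $U$, then $U$ is $k$-connected.
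\end{lemma}
\begin{proof}
Suppose that $(X,Z,Y)$ is a separation of $U$ with $|Z|<k$. We may assume that $X\cap T=\emptyset$. A node $v\in X$ has $k-1$ neighbors in $T$, all of which lie in $Z$, so $Z\subseteq T$. A $T$-anchored subset of $U$ containing $v$ therefore lies in $X$. Its $k$ neighbors in $T$ must lie in $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.short}
Let $T$ be a base, let $Q$ be $k$-connected, and let $v\in Q\setminus T$. Suppose that $T\subseteq Q$, or that $Q$ has a node at distance more than two from $v$. Then $v$ lies in a $T$-anchored subset of $Q$ that consists of $O(1)$ nodes, all within distance three of $v$.
\end{lemma}
\begin{proof}
We may assume that $Z=\Gamma_T(v)$ has $k-1$ nodes. Let $F=\{u\notin T\colon\Gamma_T(u)=Z\}$. Since $Z\ne\emptyset$, all nodes of $F$ are within distance two of $v$. Under either hypothesis, the connected set $Q\setminus Z$ has a node outside $F$. Take a path in $Q\setminus Z$ with the fewest nodes from $v$ to a node outside $F$. Its last node is adjacent to a node of $F$ and is not in $Z$, so it is not in $T$. Hence the path is $T$-anchored. It stays within distance three of $v$, and it has at most two nodes in each cell.
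\end{proof}

\begin{lemma}\label{lem.charge}
Let $T$ be a base, and let $U$ be an inclusionwise minimal $k$-connected superset of $T$. Then $w_T(U)=O(k)\cdot w(U\setminus T)$. If $T$ is $(k-1)$-connected, then $w_T(U)=O(1)\cdot w(U\setminus T)$.
\end{lemma}
\begin{proof}
For each $v\in U\setminus T$, the set $U\setminus\{v\}$ has a separation of order less than $k$. Adding $v$ to its middle part gives a separation $(X_v,Z_v,Y_v)$ of $U$ of order at most $k$. Since $U$ is $k$-connected, $v$ has neighbors in both $X_v$ and $Y_v$.

Let $q=1$ if $T$ is $(k-1)$-connected, and $q=k$ otherwise. We claim that $|Z_v\setminus T|\le q$. This is clear for $q=k$. If $T$ is $(k-1)$-connected, then so is its superset $U\setminus(Z_v\setminus T)$, and hence $|Z_v\cap T|\ge k-1$.

Fix a cell $A$ that meets $U\setminus T$. Let $\omega_A$ be the total weight of the nodes of $U\setminus T$ within distance three of $A$. Since $\sum_A\omega_A=O(w(U\setminus T))$, it suffices to prove that $w_T(A\cap U)=O(q)\cdot\omega_A$. By Lemma~\ref{lem.short}, each $v\in A\cap U$ satisfies $w_T(v)\le\omega_A$.

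Let $c$ be a lightest node of $(A\cap U)\setminus T$. Let $D$ be the set of nodes $v$ of $(A\cap U)\setminus T$ for which $\{v,c\}$ is not $T$-anchored. The other nodes satisfy $w_T(v)\le2w(v)$ and contribute at most $2\omega_A$. If $|D|\le q$, we are done, so assume $|D|>q$. All nodes of $D$ have the same set $Z_0$ of $k-1$ neighbors in $T$.

For $v\in D$, the clique $D\setminus Z_v$ is nonempty, and we may assume that it lies in $X_v$. Choose a neighbor $y_v\in Y_v$ of $v$. It has no neighbor in $D\setminus Z_v$. Hence $y_v\notin A\cup T$, and $y_v$ has at most $q$ neighbors in $D$.

If $\Gamma_T(y_v)\ne Z_0$, then $w_T(v)\le w(v)+w(y_v)$. Each node serves as $y_v$ for at most $q$ nodes $v\in D$, so the nodes $v$ of this kind contribute at most $(q+1)\omega_A$.

If $\Gamma_T(y_v)=Z_0$, then every node of $Z_0$ has neighbors in both $X_v$ and $Y_v$, so $Z_v=Z_0\cup\{v\}$. For any other $v'\in D$, we then have $v'\in X_v$ and $y_{v'}\notin Z_v$, which gives $y_{v'}\in X_v$. Thus $y_{v'}$ and $y_v$ lie in different cells. Hence there are at most $24$ nodes $v$ of this kind, and they contribute at most $24\omega_A$.
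\end{proof}

\subsection{Finding an extendable base}
\label{ssec.base}

\begin{lemma}\label{lem.base}
One can compute polynomially many bases, at least one of which is contained in a $k$-connected set of weight $O(\opt)$.
\end{lemma}
\begin{proof}
Note that $S^*$ is a base and a multicover for demand $k-1$ on all nodes.

Suppose first that all distances between nodes are at most six, so that there are $O(1)$ cells. For each node weight $\theta$, apply Lemma~\ref{lem.blocks} to the subgraph induced by the nodes of weight at most $\theta$. For each set $H$ in the list that is $(k-1)$-dominating in $G$, compute a multicover in $H$ for demand $k-1$ by Lemma~\ref{lem.multicover}. Add the $k+1$ lightest nodes of $H$ to obtain a base $T$.

Consider the choice where $\theta$ is the largest weight in $S^*$ and $H\supseteq S^*$. Then $w(T)=O(\opt)$. In each cell that meets $T\setminus S^*$, pick one node of $T\setminus S^*$ and take the $S^*$-anchored set given by Lemma~\ref{lem.short} with $Q=H$. These sets have total weight $O(\theta)=O(\opt)$. Let $U$ be their union together with $S^*\cup T$. Since cells are cliques, every node of $U\setminus S^*$ lies in an $S^*$-anchored subset of $U$. By Lemma~\ref{lem.anchored}, $U$ is $k$-connected.

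Suppose now that some two nodes are at distance more than six. Call a node $v$ \emph{$\theta$-good} if it lies in a $k$-connected set $Q$ with the following two properties:
\begin{itemize}
\item $Q$ has a node at distance more than two from $v$;
\item all nodes of $Q$ within distance three of $v$ have weight at most $\theta$.
\end{itemize}
This can be tested by Lemma~\ref{lem.blocks} after deleting the heavier nodes within distance three of $v$.

For each cell $A$ and each node weight $\theta$, put demand $k-1$ on $A$ and demand zero elsewhere. If the $\theta$-good nodes within distance one of $A$ form a multicover, apply Lemma~\ref{lem.multicover} to them. Among the results, keep the multicover $T_A$ and the threshold $\theta_A$ that minimize $w(T_A)+\theta_A$. Let $T=\bigcup_AT_A$. Since $G$ is connected and has two nodes at distance more than six, it has three nodes at pairwise distances more than two. Hence $|T|\ge3(k-1)\ge k+1$, and $T$ is a base.

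Every node $v$ is at distance more than three from some node, and thus at distance more than two from some node of $S^*$. Let $S^*_A$ be the set of nodes of $S^*$ within distance four of $A$, and let $\theta$ be the largest weight in $S^*_A$. Taking $Q=S^*$ shows that all nodes of $S^*$ within distance one of $A$ are $\theta$-good. Hence $w(T_A)+\theta_A=O(w(S^*_A))$, and
\[
\sum_A\bigl(w(T_A)+\theta_A\bigr)=O(\opt).
\]
The set $T_A\setminus S^*$ meets $O(1)$ cells. Pick one of its nodes in each of these cells. Since this node is $\theta_A$-good, Lemma~\ref{lem.short} places it in an $S^*$-anchored set of weight $O(\theta_A)$. As in the first case, the union of all these sets with $S^*\cup T$ is $k$-connected, and its weight is $O(\opt)$.
\end{proof}

\subsection{Combining the steps}
\label{ssec.combine}

For a base $T$ and a set $S$ with $w_T(S)<\infty$, let $\mathrm{cl}_T(S)$ be the union of $T$ and a lightest $T$-anchored set containing $v$ for each $v\in S\setminus T$. Then $S\subseteq\mathrm{cl}_T(S)$ and $w(\mathrm{cl}_T(S))\le w(T)+w_T(S)$.

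Algorithm~\ref{alg.weighted} gives the whole procedure. Before calling a subroutine with weights $w_T$, we delete the nodes of infinite weight. Such nodes lie in no $T$-anchored set. If a call has no feasible solution, we skip the current base.

\begin{algorithm}
\caption{Algorithm for the weighted $(k,k-1)$-CDS problem}
\label{alg.weighted}
\begin{algorithmic}
\REQUIRE a unit disk graph $G=(V,E)$, nonnegative node weights $w$, and an integer $k\ge2$
\ENSURE a $(k,k-1)$-CDS of $G$
\FOR{each base $T_0$ given by Lemma~\ref{lem.base}}
\STATE $S_1\longleftarrow$ the $(k-1,k-1)$-CDS given by Lemma~\ref{lem.nutov} for the weights $w_{T_0}$
\STATE $T_1\longleftarrow\mathrm{cl}_{T_0}(S_1)$
\STATE $S_2\longleftarrow$ the set given by Lemma~\ref{lem.fukunaga} for $T_1$ and the weights $w_{T_1}$
\STATE $T_2\longleftarrow\mathrm{cl}_{T_1}(S_2)$
\ENDFOR
\STATE output a lightest of the sets $T_2$
\end{algorithmic}
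\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm.weighted}]
The set $T_1$ contains $S_1$ and no deleted node, so it is $(k-1)$-connected. Hence Lemma~\ref{lem.fukunaga} applies, and $T_1$ is $k$-connected in $T_2$. By Lemma~\ref{lem.anchored}, $T_2$ is $k$-connected. It is $(k-1)$-dominating because it contains $T_0$.

Consider a base $T_0$ that lies in a $k$-connected set $U_0$ of weight $O(\opt)$, and choose $U_0$ inclusionwise minimal. The set $U_0$ is a $(k-1,k-1)$-CDS, and Lemma~\ref{lem.charge} gives $w_{T_0}(U_0)=O(k)\cdot\opt$. Therefore
\[
w(T_1)\le w(T_0)+w_{T_0}(S_1)=O(k^{5/3}\log^2k)\cdot\opt.
\]

Every node of $U_0\setminus T_0$ lies in a $T_0$-anchored subset of $U_0$ by Lemma~\ref{lem.short}. Every node of $T_1\setminus T_0$ lies in a $T_0$-anchored subset of $T_1$ by construction. By Lemma~\ref{lem.anchored}, $U_0\cup T_1$ is $k$-connected. Let $U_1$ be a minimal $k$-connected set with $T_1\subseteq U_1\subseteq U_0\cup T_1$. Then $w(U_1\setminus T_1)\le w(U_0)=O(\opt)$. Since $T_1$ is $(k-1)$-connected, Lemma~\ref{lem.charge} gives $w_{T_1}(U_1)=O(\opt)$. The set $U_1\setminus T_1$ is feasible for the problem in Lemma~\ref{lem.fukunaga}, so $w_{T_1}(S_2)=O(k^2)\cdot\opt$. Thus $w(T_2)\le w(T_1)+w_{T_1}(S_2)=O(k^2)\cdot\opt$.
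\end{proof}

\section{Conclusion}
\label{sec.conclusion}

We showed that the best approximation factor for the unweighted $(k,m)$-CDS problem in unit disk graphs is $\Theta(1+d^2/k)$, where $d=\max\{k-m,0\}$. For the weighted problem, we extended constant-factor approximability for fixed $k$ from $m\ge k$ to $m\ge k-1$.

Our constants are large, and we have not tried to optimize them. In particular, our results do not decide whether the unweighted problem with $m\ge k$ has an approximation scheme when $k$ is part of the input. For arbitrary weights, Theorem~\ref{thm.hard} excludes every constant factor when $k-m\ge32$, while Theorem~\ref{thm.weighted} covers $k-m=1$. We have not treated the values in between. The first of them, $k-m=2$, needs a new idea, because repairing a single node may then require an arbitrarily long path and Lemma~\ref{lem.short} has no direct analogue.

\end{document}
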